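\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{Six-Functor-Formalisms --- Testing Compatibilities on Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{SATZ}{Theorem}[section]
\newtheorem{HAUPTSATZ}[SATZ]{Main Theorem}
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{PROP}[SATZ]{Proposition}
\newtheorem{KOR}[SATZ]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{BEISPIEL}[SATZ]{Example}
\newtheorem{PAR}[SATZ]{}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\HOM}{\mathcal{HOM}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\LET}[3]{\mathrm{let}\,(#1)=#2\ \mathrm{in}\ #3}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}

\begin{document}

\maketitle

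\section*{Abstract}

It is shown that a diagram of canonical maps between the functors of Grothendieck duality commutes for all quasi-compact quasi-separated schemes if and only if it commutes for {\em vector spaces over fields}. The schemes may form a commutative diagram indexed by any finite poset, together with its fiber products, and the inverses of base change and of the projection formula may be used. Such compatibilities in unbounded derived categories can therefore be proved by computing with elements of modules. The same is shown for arbitrary six-functor-formalisms, in which $f_!\neq f_*$, the test objects then being disjoint unions of spectra of fields. In fact one interpretation in vector spaces makes formally distinct canonical maps linearly independent. For a single space and no morphisms, the test is Soloviev's theorem on closed monoidal categories.

\tableofcontents

\section{Introduction}

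The six functors $f^*, f_*, f_!, f^!, \otimes, \HOM$ are related by adjunctions, by base change and by the projection formula. Out of these one builds a great many natural transformations, and a large part of the foundational literature on duality \cite{Har66, Con00, Lip09} is concerned with showing that two of them agree. The verifications are hard to shorten, because an equality of morphisms in a derived category can be checked neither locally nor on cohomology.

There is one situation in which they are easy. If $f$ is the morphism given by a field extension $k\subset K$, the functors are exact and are given by
\[
f^*B=K\otimes_kB,\qquad f_*A=f_!A=A,\qquad f^!B=\Hom_k(K,B),\qquad \otimes_K,\qquad \Hom_K .
\]
Each canonical map has a formula, and one compares formulas. The purpose of this article is to show that this situation already decides the general case.

\begin{BEISPIEL}[Base change and tensor products]
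Consider a Tor-independent Cartesian square $fg'=gf'$ of quasi-compact quasi-separated (qcqs) schemes, and let $f^!$ be the right adjoint of $Rf_*$. There are canonical maps $f^!A\otimes f^*B\to f^!(A\otimes B)$ and $g'^*f^!\to f'^!g^*$. They give a diagram
\[ \xymatrix{
g'^*(f^!A\otimes f^*B)\ar[r]\ar[d] & g'^*f^!(A\otimes B)\ar[d]\\
f'^!g^*A\otimes f'^*g^*B\ar[r] & f'^!g^*(A\otimes B).
} \]
If $f$ and $g$ come from $k\subset K$ and $k\subset k'$, both ways around send $r\otimes u\otimes b$ to the map $s\otimes 1\mapsto r\otimes u(s)\otimes b$. By Theorem~\ref{MAIN2} below, this line proves that the diagram commutes for all such squares and all unbounded complexes.
\end{BEISPIEL}

\begin{BEISPIEL}[Fubini]\label{FUBINI}
Not all diagrams commute. Put $R=f_*1$ and $(-)^\vee=\HOM(-,1)$. There are two canonical maps $R^{\vee\vee}\otimes R^{\vee\vee}\otimes(R\otimes R)^\vee\to 1$, sending $h\otimes h'\otimes g$ to
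\[ h\bigl(r\mapsto h'(s\mapsto g(r\otimes s))\bigr)\qquad\text{and}\qquad h'\bigl(s\mapsto h(r\mapsto g(r\otimes s))\bigr). \]
They agree if $K/k$ is finite. If $K$ has a basis $b_1,b_2,\dots$, let $h=h'$ be a linear extension of the limit of eventually constant sequences, and let $g(b_m\otimes b_n)$ be $1$ for $m<n$ and $0$ otherwise. The two values are $1$ and $0$. So the test has to include infinite extensions.
\end{BEISPIEL}

H\"ormann \cite{Hor18, Hor17} defines a six-functor-formalism on a category $\mathcal S$ as a bifibration over the 2-multicategory $\mathcal S^{\mathrm{cor}}$ of correspondences. Equivalently, it is a pseudo-functor $\mathcal S^{\mathrm{cor}}\to\mathcal{CAT}$ whose values have right adjoints in every slot. The $\infty$-categorical definitions \cite{GR17, Sch25, CLL25} follow the same pattern. Such a definition is meant to contain all compatibilities. It leaves two questions open. Does it really imply every compatibility that is true in geometry? And how does one recognize that a given diagram is among its consequences?

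The second question is the coherence problem. Fausk, Hu and May \cite[\S1]{FHM03} state it as open and attribute it to Lipman. For $\otimes$ and $\HOM$ alone there is the partial coherence theorem of Kelly and Mac Lane \cite{KM71}, and Soloviev \cite{Sol97} proved Mac Lane's conjecture that a diagram commutes in all symmetric monoidal closed categories as soon as it commutes in vector spaces. This is the closest predecessor of our result. Lewis \cite{Lew72} has a partial result for one closed functor. Reich \cite{Rei14} treats composites of the functors $f^*$ and $f_*$, and leaves the other four open.

\subsection*{The test theorems}

We answer both questions for diagrams of spaces indexed by a finite poset $C$, completed by fiber products. Chains of morphisms, commutative squares, and grids and cubes of Cartesian squares are of this kind. A subset $C_0\subseteq C$ specifies which morphisms are proper. A {\em canonical map} is anything that can be built from the structure of a six-functor-formalism on such a diagram (Definition~\ref{DEFCAN}). Two canonical maps are {\em formally equal} if they agree in every formalism. A {\em field formalism} consists of vector spaces on disjoint unions of spectra of fields, with $f_!$ the direct sum and $f_*$ the product along the fibers (\ref{FIELDS}).

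\vspace{0.2cm}
{\bf Theorem \ref{MAIN1}.} {\em Let $k_0$ be a field. There is an interpretation in a field formalism over an extension of $k_0$ in which parallel canonical maps that are pairwise formally distinct are linearly independent over $k_0$. In particular, two canonical maps which agree in all field formalisms agree in all six-functor-formalisms.}
\vspace{0.2cm}

Spectra of fields are schemes, so for $f_!=f_*$ one obtains the following equivalence.

\vspace{0.2cm}
{\bf Theorem \ref{MAIN2}.} {\em Let $C_0=C$. For two parallel canonical maps the following are equivalent.
\begin{enumerate}
\item They are formally equal.
\item They agree in every Grothendieck context.
\item They agree in $D_{\qc}$ for every diagram of qcqs schemes.
\item They agree for modules, with underived functors, over every diagram of commutative rings.
\item They agree in every field formalism.
\end{enumerate}}

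The implication $4\Rightarrow3$ justifies computations with elements. The implication $3\Rightarrow2$ answers the first question for these diagrams: coherent duality satisfies no identity beyond those implied by the definition. Diagrams which also contain arbitrary morphisms are treated in Section~\ref{MORPHISMS}.

The theorems have limits. A morphism of fields with a section is invertible, so fields cannot test diagrams that use a relation $p\circ s=\id$. For this reason $C$ is a poset. We also do not count as canonical the inverse of a map that is invertible only under extra hypotheses, such as biduality, nor the map $f_!\to f_*$ for non-proper $f$, nor $f^!\cong f^*$ for \'etale $f$. A diagram with such an inverse is covered when the inverse can be cleared.

\subsection*{Construction of the test interpretation}

A derived category has no elements, so it is not clear at first how elements can say anything about it. The proof has three steps. In Section~\ref{TERMS} every canonical map is represented by a {\em term}. This is a formula like those in the examples, but one that has a meaning in every formalism. In Section~\ref{NORMAL} each evaluation of a function inside a term is moved as far outwards as possible. In Sections~\ref{RUNS} and~\ref{CONSTRUCTION} we construct fields and vectors so generic that such a term can be read off from its value on them. Each evaluation leaves its own indeterminate in the result. Square roots of further indeterminates record the paths of the scalars, and so detect $f^*$ and $f^!$.

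The first step is Gentzen's cut elimination, as used in \cite{KM71} and, for bifibrations of 2-multicategories, by Licata, Shulman and Riley \cite{LSR17}. Normal forms related to those of the second step were obtained for bifibrations of ordinary categories by Clarke, Scherer and Zeilberger \cite{CSZ25}. The third step borrows the pair of maps $\up,\down$ of Berger and Schwichtenberg \cite{BS91}; compare also Friedman's completeness theorem for the $\lambda$-calculus \cite{Fri75}. Neither these results nor Soloviev's theorem are assumed.

\section{Formalisms of shape $C$}

We fix a finite poset $C$, whose elements are called {\bf sorts}, and a subset $C_0\subseteq C$.

\begin{PAR}
A {\bf $C$-set} $U$ is a functor from $C^{\op}$ to finite sets. We identify it with the disjoint union of the sets $U(c)$ and write $|u|$ for the sort of an element. We write $u'\le u$ if $u'$ is a restriction of $u$. Put
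\[ U^1=\{u\in U : |u|\notin C_0\}. \]
A map $U\to V$ is {\bf proper} if it induces a bijection $U^1\to V^1$. A downward closed subset $Y\subseteq C$, for short a down-set, is a $C$-set with at most one element of each sort. Every map out of a down-set is injective.
\end{PAR}

\begin{DEF}
The symmetric 2-multicategory $\mathcal C$ has the down-sets as objects. A 1-morphism $(Y_1,\dots,Y_n)\to Y$, with $n\ge0$, is a $C$-set $U$ with {\bf structure maps} $Y_i\to U\leftarrow Y$. A 2-morphism is a proper map commuting with the structure maps. Composition in the $i$-th slot is the push-out $U\circ V=U\sqcup_{Y_i}V$.

A {\bf formalism} is a pseudo-functor of symmetric 2-multicategories $D:\mathcal C\to\mathcal{CAT}$ such that every functor in its image has a right adjoint in each slot.
\end{DEF}

We regard $U$ and $V$ as subsets of $U\circ V$ meeting in $Y_i$, and suppress the associativity and unit isomorphisms of push-outs. The functor attached to $U$ is written $U(A_1,\dots,A_n)$. For $U:(Y,Y_1,\dots,Y_n)\to Y'$, its right adjoint in the first slot is written $U^\sharp(A_1,\dots,A_n;B)$.

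\begin{PAR}
Think of $Y'\subseteq Y$ as a morphism of spaces $f:X(Y)\to X(Y')$. The $C$-set $Y$ can be read as a 1-morphism $Y'\to Y$, $Y\to Y'$, $(Y,Y)\to Y$ or $()\to Y$. This gives $f^*$, $f_!$, $\otimes$ and $1$, with right adjoints $f_*$, $f^!$ and $\HOM$. The constraints of the pseudo-functor give the projection formula. Since $Y_1\sqcup_{Y_1\cap Y_2}Y_2=Y_1\cup Y_2$, they also give base change for the square formed by $Y_1\cap Y_2$, $Y_1$, $Y_2$, $Y_1\cup Y_2$. If $Y\setminus Y'\subseteq C_0$, the 2-morphisms $Y'\to Y$ and $Y\sqcup_{Y'}Y\to Y$ make $f_!$ right adjoint to $f^*$, so that $f_!\cong f_*$.
\end{PAR}

\begin{BEISPIEL}[Six-functor-formalisms]\label{EXSIX}
Let $\mathcal S$ be a category with finite limits, for instance a category of spaces over a base. Let $\mathcal S_0$ be a class of morphisms containing the isomorphisms and stable under composition, base change and passage to the diagonal. For a diagram $X:C^{\op}\to\mathcal S$ put $X(U)=\lim_{u\in U}X_{|u|}$. This takes push-outs to fiber products. Write $\bar c=\{c':c'\le c\}$ and $\partial c=\bar c\setminus\{c\}$, and assume that $X(\bar c)\to X(\partial c)$ lies in $\mathcal S_0$ for $c\in C_0$.

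Then $X$ takes proper maps $U\to V$ into $\mathcal S_0$. Indeed, replace $U(c)$ by $V(c)$ one sort at a time, smaller sorts first. For $c\notin C_0$ this step is an isomorphism. For $c\in C_0$ it is a composite of push-outs of $\partial c\to\bar c$ and of $\bar c\sqcup_{\partial c}\bar c\to\bar c$.

Consequently a symmetric proper six-functor-formalism for $\mathcal S_0$ in the sense of \cite{Hor17} restricts along $X$ to a formalism. If $\mathcal S_0$ consists of the isomorphisms and $C_0=\emptyset$, this is the case of plain six-functor-formalisms. If $\mathcal S_0$ consists of all morphisms and $C_0=C$, it is the case of Grothendieck contexts. Modules over commutative rings, with underived functors, are a Grothendieck context.
\end{BEISPIEL}

\begin{BEISPIEL}[Schemes]\label{EXSCH}
Let $C_0=C$, and let $X$ be a diagram of qcqs schemes over a qcqs base. Define $X(U)$ as before, with the limit taken in derived schemes over the base. Push-outs of sets along injections are homotopy push-outs, so compositions in $\mathcal C$ go to derived fiber products. For morphisms of qcqs derived schemes, $Rf_*$ satisfies base change and the projection formula and has a right adjoint \cite[\S3.4.2]{Lur18}. Hence $D_{\qc}$ extends to a lax symmetric monoidal functor on the $(\infty,2)$-category of correspondences \cite[Theorem~B]{CLL25}. On homotopy categories we obtain a formalism $Y\mapsto D_{\qc}(X(Y))$. Its functor $f^!$ is the right adjoint of $Rf_*$, often written $f^\times$. The spaces $X(\bar c)=X_c$ and their Tor-independent fiber products are ordinary schemes.
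\end{BEISPIEL}

\begin{PAR}\label{FIELDS}
Let $k$ be a field. Let extensions $K_c$ of $k$ be given for $c\in C$, and sets $\Omega_c$ for $c\notin C_0$. Put
\[ O(U)=\bigotimes_{u\in U}K_{|u|},\qquad I(U)=\prod_{u\in U^1}\Omega_{|u|}, \]
the tensor product being over $k$. Elements of $I(U)$ are called {\bf indices}. Let $D(Y)$ be the category of families $(A_i)_{i\in I(Y)}$ of $O(Y)$-modules, and put
\[ U(A_1,\dots,A_n)_i=\bigoplus_{j\in I(U),\ j|_Y=i}O(U)\otimes_{O(Y_1)}(A_1)_{j|_{Y_1}}\otimes_{O(Y_2)}\cdots\otimes_{O(Y_n)}(A_n)_{j|_{Y_n}}. \]
Here each $O(Y_l)$ acts on the factor $O(U)$. A proper map $U\to V$ acts through $I(U)\cong I(V)$ and $O(U)\to O(V)$. This is Example~\ref{EXSIX} for the category of families of affine $k$-schemes, with $\mathcal S_0$ the morphisms that are bijective on index sets. We call it a {\bf field formalism} if $O(Y)$ is a field for every down-set $Y$. If $C_0=C$, all sets $I(U)$ are points.
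\end{PAR}

\section{Canonical maps}

\begin{PAR}
In a formalism put
\[ \Hom_U(A_1,\dots,A_n;B)=\Hom(U(A_1,\dots,A_n),B). \]
Its elements are the {\bf multimorphisms over $U$}. They can be composed and their sources can be permuted. A 2-morphism $\chi:V\to U$ turns $\alpha$ over $U$ into a multimorphism $\alpha\cdot\chi$ over $V$, and $(\alpha\cdot\chi)\circ(\beta\cdot\chi')=(\alpha\circ\beta)\cdot(\chi\circ\chi')$. The slot of a composition will be clear from the context.

There are tautological multimorphisms
\[ \iota\in\Hom_U(\vec A;U(\vec A)),\qquad \varepsilon\in\Hom_U(U^\sharp(\vec A;B),\vec A;B), \]
for $U$ of the appropriate arity. For any list $\Gamma$ of further sources they induce bijections
\begin{align}
\Hom_V(\Gamma,U(\vec A);B)&\cong\Hom_{V\circ U}(\Gamma,\vec A;B), & \beta&\mapsto\beta\circ\iota,\label{IOTA}\\
\Hom_V(\Gamma;U^\sharp(\vec A;B))&\cong\Hom_{U\circ V}(\Gamma,\vec A;B), & \gamma&\mapsto\varepsilon\circ\gamma.\label{EPS}
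\end{align}
These commute with composition in the slots of $\Gamma$ and with 2-morphisms in the variable $V$.
\end{PAR}

\begin{DEF}\label{DEFCAN}
Fix a set of {\bf letters} over each down-set. {\bf Formulas} are built from letters by the operations $U(\dots)$ and $U^\sharp(\dots;-)$. Each formula lies over a down-set, its {\bf base}. A {\bf canonical map} is a formal expression for a multimorphism between formulas. It is built from identities, $\iota$ and $\varepsilon$ by composition, permutation of sources, $\alpha\mapsto\alpha\cdot\chi$, and the inverses of (\ref{IOTA}) and (\ref{EPS}).

An {\bf interpretation} is a formalism $D$ with an object of $D(Y)$ for each letter over $Y$. Canonical maps are {\bf parallel} if they have the same sources and target and lie over the same 1-morphism. Parallel maps are {\bf formally equal} if they agree in every interpretation.
\end{DEF}

A canonical map with one source over an identity 1-morphism is an ordinary morphism. These morphisms are stable under applying the six functors and under adjunction. They include all units and counits, and the constraints of the pseudo-functor together with their inverses. In Sections~\ref{TERMS} and~\ref{NORMAL}, equality of canonical maps means formal equality.

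\begin{HAUPTSATZ}\label{MAIN1}
Let $k_0$ be a field. There is an interpretation $M$ in a field formalism over an extension $k$ of $k_0$ with the following property. Parallel canonical maps that are pairwise formally distinct have $k_0$-linearly independent values in $M$. In particular, canonical maps which agree in $M$ are formally equal.
\end{HAUPTSATZ}

\begin{HAUPTSATZ}\label{MAIN2}
Let $C_0=C$. For two parallel canonical maps the following are equivalent, all values of the letters being allowed in each case.
\begin{enumerate}
\item They are formally equal.
\item They agree for every diagram in every symmetric Grothendieck context.
\item They agree in the formalism of Example~\ref{EXSCH} for every diagram of qcqs schemes.
\item They agree for modules, with underived functors, over every diagram of algebras over a commutative ring, all algebras being commutative.
\item They agree in every field formalism.
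\end{enumerate}
\end{HAUPTSATZ}

Both theorems are proved at the end of Section~\ref{CONSTRUCTION}.

\section{Terms}\label{TERMS}

\begin{PAR}
A {\bf function formula} is one of the form $U^\sharp(\vec A;B)$. Letters and function formulas are called {\bf prime}. With every formula $A$ we associate a list $\vec N$ of prime formulas, its {\bf factors}, a 1-morphism $Q_A$, and a canonical map $\iota_A\in\Hom_{Q_A}(\vec N;A)$. If $A$ is prime, it is its only factor, and $Q_A$ and $\iota_A$ are identities. For $A=U(A_1,\dots,A_n)$ we concatenate the factors of the $A_i$ and put
\[ Q_A=U\circ(Q_{A_1},\dots,Q_{A_n}),\qquad \iota_A=\iota\circ(\iota_{A_1},\dots,\iota_{A_n}). \]
Let $N=U^\sharp(A_1,\dots,A_n;B)$. The factors of the $A_i$ are the {\bf arguments} of $N$, and $B$ is its {\bf result}. Put
\[ Z_N=U\circ(\id,Q_{A_1},\dots,Q_{A_n}),\qquad \varepsilon_N=\varepsilon\circ(\id,\iota_{A_1},\dots,\iota_{A_n}). \]
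The maps $\iota_A$ and $\varepsilon_N$ again induce bijections as in (\ref{IOTA}) and (\ref{EPS}). From now on $\iota$ and $\varepsilon$ denote these maps unless stated otherwise.
\end{PAR}

For maps $Y\to R$ and $\varphi:R\to L$ of $C$-sets, where $Y$ is a down-set, define the $C$-subset
\[ L^\varphi=\{l\in L:\text{there is no }r\in R^1\setminus Y\text{ with }\varphi(r)\le l\}. \]
If $C_0=C$ then $L^\varphi=L$. The reader may want to keep this case in mind.

\begin{LEMMA}\label{SPLIT}
Let $\chi:V\sqcup_YR\to L$ be proper and $\varphi=\chi|_R$. Then $\chi(V)\subseteq L^\varphi$, and the maps $V\to L^\varphi$ and $L^\varphi\sqcup_YR\to L$ are proper.
\end{LEMMA}
\begin{proof}
By assumption $\chi$ is a bijection $V^1\sqcup(R^1\setminus Y)\to L^1$. Suppose $\varphi(r)\le\chi(v)$ with $r\in R^1\setminus Y$ and $v\in V$. Then a restriction of $v$ has the same image as $r$, which is impossible. Hence $\chi(V)\subseteq L^\varphi$. Since $\varphi(R^1\setminus Y)$ does not meet $L^\varphi$, we get $(L^\varphi)^1=\chi(V^1)$. Both remaining assertions follow.
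\end{proof}

\begin{DEF}\label{DEFTERM}
We define {\bf values}, {\bf applications} and {\bf terms}, collectively {\bf expressions}, by a simultaneous induction. Each variable has a prime formula as its type. An expression $t$ has a formula as its type, a finite set of free variables, a 1-morphism $L(t)$, and a canonical map $\den t$ over $L(t)$. The sources of $\den t$ are the types of the free variables and its target is the type of $t$. Each free variable must occur exactly once. Bound variables may be renamed.

Let $t$ be a term and $\vec x$ a list of distinct free variables of $t$. We consider two situations.
\begin{itemize}
\item[($\lambda$)] $N$ is a function formula over $Y$ whose arguments are the types of $\vec x$ and whose result is the type of $t$. Put $R=Z_N$.
\item[(let)] $B$ is a formula over $Y$ whose factors are the types of $\vec x$. Put $R=Q_B$.
\end{itemize}
A {\bf binding} of $\vec x$ in $t$ is a map $\varphi:R\to L(t)$ which is the restriction of a 2-morphism $Z_N\circ V\to L(t)$, resp.\ $V\circ Q_B\to L(t)$, for some 1-morphism $V$. In both cases the source is $V\sqcup_YR$, and we call $Y$ the {\bf hinge}. By Lemma~\ref{SPLIT} one may take $V=L(t)^\varphi$, and every other choice maps to this one by a 2-morphism. Let $\den t^\varphi$ be the canonical map over $L(t)^\varphi$ which corresponds, under (\ref{EPS}) resp.\ (\ref{IOTA}), to
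\[ \den t\cdot\bigl(L(t)^\varphi\sqcup_YR\to L(t)\bigr). \]
The expressions are the following.
\begin{enumerate}
\item A variable whose type is a letter is a value. Its $L$ and its canonical map are identities.
\item If $v_1,\dots,v_n$ are values whose types are the factors of $A$, the {\bf tuple} $\langle\vec v\rangle$ is a term of type $A$. It has $L=Q_A\circ(L(v_i))_i$ and canonical map $\iota\circ(\den{v_i})_i$.
\item Let $h$ be a variable whose type is a function formula $N$ with result $B$, and let $v_1,\dots,v_n$ be values whose types are the arguments of $N$. Then $h(\vec v)$ is an application of type $B$ with {\bf head} $h$. It has $L=Z_N\circ(\id,(L(v_i))_i)$ and canonical map $\varepsilon\circ(\id,(\den{v_i})_i)$.
\item In situation ($\lambda$), $\lambda(\vec x,\varphi).t$ is a value of type $N$. It has $L=L(t)^\varphi$ and canonical map $\den t^\varphi$.
\item In situation (let), if $a$ is an application of type $B$, then $\LET{\vec x,\varphi}{a}{t}$ is a term of the same type as $t$. It has $L=L(t)^\varphi\circ L(a)$ and canonical map $\den t^\varphi\circ\den a$.
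\end{enumerate}
In 4.\ and 5.\ the variables $\vec x$ become bound, and $t$ is called the {\bf body}.
\end{DEF}

For modules, a term is a formula on elements. The elements of $L(t)$ are the places of the formula at which a scalar can be inserted. A binding says where the scalars that come with the bound variables are sent.

\begin{PAR}
A canonical map $\alpha$ over $U$ with prime sources is {\bf represented} by an expression $t$ if $\alpha=\den t\cdot\chi$ for a 2-morphism $\chi:U\to L(t)$. An arbitrary canonical map $\alpha$ is {\bf representable} if $\alpha\circ(\iota,\dots,\iota)$ is represented by a term. These notions are stable under permutations and under $\alpha\mapsto\alpha\cdot\chi$. Definition~\ref{DEFTERM} and Lemma~\ref{SPLIT} give three rules, in which the $\gamma_i$ are assumed to be represented by values.
\begin{itemize}
\item[(R1)] $\iota\circ(\gamma_i)_i$ is represented by a term.
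\item[(R2)] A map $\gamma$ from prime formulas to a function formula is represented by a value if and only if $\varepsilon\circ\gamma$ is represented by a term.
\item[(R3)] If $\beta$ is representable, so is $\beta\circ\varepsilon\circ(\id,(\gamma_i)_i)$.
\end{itemize}
\end{PAR}

\begin{PROP}\label{CUT}
Every canonical map is representable.
\end{PROP}
\begin{proof}
We first treat composition. Consider the following statements for a prime formula $N$ and a formula $A$.
\begin{itemize}
\item[$(*_N)$] If $\gamma$ has target $N$ and is represented by a value, and $\alpha$ is represented by a term (resp.\ a value), then $\alpha\circ\gamma$ is represented by a term (resp.\ a value).
\item[$(**_A)$] If $\alpha$ has target $A$, and $\alpha$ and $\beta$ are representable, then $\beta\circ\alpha$ is representable.
\end{itemize}

Suppose $(*_N)$ holds for all factors $N$ of $A$. To prove $(**_A)$ we may assume that the other sources of $\beta$ are prime and that $\alpha=\den s$. We use induction on $s$. If $s=\langle\vec v\rangle$, then $\beta\circ\alpha=(\beta\circ\iota)\circ(\den{v_i})_i$, and $(*)$ applies. If $s=(\LET{\vec x,\varphi}{a}{t})$, then $\beta\circ\den t$ is representable by induction. Hence so is $\beta\circ\den t^\varphi$, and (R3) applies.

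We now prove $(*_N)$ by induction on $N$ and, for fixed $N$, on the expression representing $\alpha$. Let $x$ be the free variable at which $\gamma$ is inserted. If the expression is $x$ itself there is nothing to show. If $x$ occurs in an entry of the outermost tuple or application, or in the body, then we insert $\gamma$ there by induction and apply (R1), (R2) or (R3). In the remaining case the expression is $\LET{\vec z,\varphi}{x(\vec v)}{t}$. Up to a 2-morphism we then have
\[ \alpha\circ\gamma=\den t^\varphi\circ(\varepsilon\circ\gamma)\circ(\den{v_i})_i . \]
By (R2), $\varepsilon\circ\gamma$ is represented by a term. We apply $(*)$ for the arguments of $N$ and then $(**)$ for its result. This is allowed because the arguments, and the factors of the result, are shorter than $N$.

Next, for prime $N$ the identity is represented by a value. This is clear for letters. For a function formula with result $B$, the map $\id_B$ is representable by induction and (R1). Hence $\varepsilon=\id_B\circ\,\varepsilon\circ(\id,\dots,\id)$ is representable by induction and (R3), and (R2) applies.

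By (R1) and (R2), all identities and all the maps $\iota$ and $\varepsilon$ of Definition~\ref{DEFCAN} are now representable. The inverse of (\ref{IOTA}) preserves representability by definition. The inverse of (\ref{EPS}) preserves it by (R2) and (R1).
\end{proof}

\section{Normal terms}\label{NORMAL}

\begin{DEF}\label{DEFIND}
Let $s=(\LET{\vec w,\psi}{b}{t})$, and let $Y_b\subseteq L(b)$ be the hinge of $\psi$. Let $\varphi:R\to L(s)$ be a binding of $\vec x$ in $s$, of either kind, with hinge $Y$. We call $b$ {\bf independent} of $\varphi$ if
\begin{enumerate}
\item no variable of $\vec x$ is free in $b$,
\item $\varphi(R)$ does not meet $L(b)\setminus Y_b$, and
\item $\varphi(R^1\setminus Y)$ does not meet $L(b)$; equivalently, $L(b)\subseteq L(s)^\varphi$.
\end{enumerate}
\end{DEF}

\begin{LEMMA}\label{EXCHANGE}
Suppose that $b$ is independent of $\varphi$. Let $Q$ be the source of $\psi$. Then $\varphi$ is a binding of $\vec x$ in $t$. For $W=L(t)^\varphi\cap L(t)^\psi$ we have $L(s)^\varphi=W\circ L(b)$. The inclusion of $W$ and the map $\psi$ define a 2-morphism $\rho:W\circ Q\to L(t)^\varphi$, and
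\[ \den s^\varphi=\beta\circ\den b,\qquad\text{where }\beta\circ\iota=\den t^\varphi\cdot\rho. \]
\end{LEMMA}
\begin{proof}
Recall that $L(s)=L(t)^\psi\sqcup_{Y_b}L(b)$. By condition 2, $\varphi$ has image in $L(t)^\psi$. By condition 3, $L(s)^\varphi=W\sqcup_{Y_b}L(b)$. The 2-morphism $L(s)^\varphi\sqcup_YR\to L(s)$ is thus obtained from $W\sqcup_YR\to L(t)^\psi$ by attaching $L(b)$ to both sides. The latter map is therefore proper, and by condition 1 it is a 2-morphism. Attaching $Q$ instead, and using that $\psi$ is a binding, we get a 2-morphism
\[ \rho_0:(W\sqcup_{Y_b}Q)\sqcup_YR\to L(t). \]
So $\varphi$ is a binding in $t$, and Lemma~\ref{SPLIT} provides $\rho$.

Let $\beta_0$ be the map over $W\sqcup_YR$ with $\beta_0\circ\iota=\den t\cdot\rho_0$. It equals $\den t^\psi\cdot(W\sqcup_YR\to L(t)^\psi)$, whence
\[ \den s\cdot\bigl(L(s)^\varphi\sqcup_YR\to L(s)\bigr)=\beta_0\circ\den b. \]
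Let $\beta$ correspond to $\beta_0$ under the bijection, (\ref{EPS}) or (\ref{IOTA}), that belongs to $\varphi$. This bijection commutes with composition in the other slots and with 2-morphisms. This gives both equations.
\end{proof}

\begin{PAR}\label{SWAP}
Suppose that $b$ is independent of $\varphi$ in the term
\[ u=\bigl(\LET{\vec x,\varphi}{a}{\LET{\vec w,\psi}{b}{t}}\bigr). \]
Attaching $L(a)$ to $\rho$ shows that $\psi$ is a binding in $u'=(\LET{\vec x,\varphi}{a}{t})$. By Lemma~\ref{SPLIT}, $L(u')^\psi$ contains $L(a)$, and so it equals $W\sqcup_YL(a)$. Hence
\[ \tilde u=\bigl(\LET{\vec w,\psi}{b}{\LET{\vec x,\varphi}{a}{t}}\bigr) \]
is a term in which $a$ is independent of $\psi$, and
\[ L(u)=W\sqcup_YL(a)\sqcup_{Y_b}L(b)=L(\tilde u). \]
By Lemma~\ref{EXCHANGE} we have $\den u=\den{\tilde u}$. Replacing a subterm $u$ of an expression by $\tilde u$ is called a {\bf swap}. A swap is reversible. It identifies the 1-morphisms $L$ of the two expressions, and under this identification their canonical maps agree. Expressions related by a sequence of swaps are {\bf equivalent}.
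\end{PAR}

\begin{DEF}
An expression is {\bf normal} if no equivalent expression contains a value $\lambda(\vec x,\varphi).\LET{\vec w,\psi}{b}{t}$ with $b$ independent of $\varphi$.
\end{DEF}

Normality passes to equivalent expressions and to subexpressions, and it does not depend on the names of the free variables.

\begin{PROP}\label{NF}
Every canonical map with prime sources is represented by a normal term.
\end{PROP}
\begin{proof}
For each occurrence of ``let'' in a term, count the $\lambda$'s in whose body it lies. Call the sum of these numbers the weight of the term. Swaps preserve it. By Proposition~\ref{CUT} we can choose a representing term of minimal weight. Suppose it is not normal. After swaps it contains a value
\[ v=\lambda(\vec x,\varphi).\LET{\vec w,\psi}{b}{t} \]
with $b$ independent of $\varphi$. Put $v'=\lambda(\vec x,\varphi).t$. By Lemma~\ref{EXCHANGE}, $\den v=\beta\circ\den b$ and $\beta\circ\iota$ is represented by $v'$.

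There is a subterm $u$ such that $v$ is an entry of the tuple $u$, or an entry of the application with which $u$ begins. Let $u'$ be obtained from $u$ by putting $v'$ in place of $v$. There is a canonical map $\delta$ with $\den u=\delta\circ\den v$ and $\den{u'}=\delta\circ\den{v'}$. Thus $(\delta\circ\beta)\circ\iota$ is represented by $u'$. So $\den u=(\delta\circ\beta)\circ\den b$ is represented by a term $\LET{\vec w,\psi'}{b}{u'}$.

Substitute this term for $u$. Going outwards, the $L$ of each enclosing expression maps to the new one by a 2-morphism, and we compose the enclosing bindings with these 2-morphisms. By Lemma~\ref{SPLIT} the resulting term still represents the given map. Its weight is smaller, a contradiction.
\end{proof}

\section{Names and runs}\label{RUNS}

This section describes, in combinatorial terms, what happens when a normal term is evaluated on generic elements.

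\begin{PAR}
Suppose we are given pairwise disjoint sets of {\bf names}: a set $\Omega_N$ for each prime formula $N$ and a set $\Omega_c$ for each sort $c$. A {\bf labelling} of a $C$-set $U$ consists of an index $j\in I(U)=\prod_{u\in U^1}\Omega_{|u|}$ and, for each $u\in U$, a finite subset of $\Omega_{|u|}$, called the {\bf monomial} at $u$.

A {\bf labelled expression} is a {\em normal} expression $t$ whose free variables are names of the correct types, together with a labelling of $L(t)$. Swaps carry labellings along, and this defines equivalence of labelled expressions. The names {\bf occurring} in a labelled expression are its free variables, the components of its index, and the members of its monomials. They depend only on the equivalence class.

An {\bf event} is an equivalence class of labelled applications $a$ whose monomials are empty on the base $Y_a\subseteq L(a)$ of the type of $a$.

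Consider bindings $\varphi:R\to L(t)$ of variables $\vec x$, belonging to a fixed formula $N$ or $B$ as in Definition~\ref{DEFTERM}. A {\bf supply} for them consists of pairwise distinct names $y_l$ of the types of the $x_l$, and $s_r\in\Omega_{|r|}$ for $r\in R$. A supply is {\bf new} for a labelled expression if none of its names occurs there.
\end{PAR}

\begin{PAR}
We now construct the names, each with a {\bf level} in $\mathbb N$. Begin with infinitely many {\bf primitive} names of each type and each level. For each event $e$ formed from the names constructed so far, adjoin further names forming a supply for let-bindings of the type of $e$. This supply is the {\bf output} of $e$. Distinct events get disjoint outputs. The level of $e$, and of the names in its output, is the largest level of a name occurring in $e$. Repeat this countably often, treating each event once. At the end every event has an output.

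For each function formula $N$ and each $n$ we also fix a supply $\sigma_{N,n}$ for $\lambda$-bindings of $N$, consisting of primitive names of level $n$.
\end{PAR}

\begin{PAR}\label{OPEN}
Let $\varphi:R\to L(t)$ be a binding of $\vec x$, with hinge $Y$, in a normal term whose other free variables are names. Let a labelling of $L(t)^\varphi$ be given, and a supply which is new for these data. The {\bf opening} is the labelled term obtained from $t$ as follows. Replace $x_l$ by $y_l$. Give $\varphi(r)$ the index $s_r$ for $r\in R^1\setminus Y$. Start with the given monomials on $L(t)^\varphi$ and empty ones elsewhere, and add $s_r$ to the monomial at $\varphi(r)$ for every $r\in R$. We note two facts.
\begin{itemize}
\item[(O1)] The opening determines the binding and the labelling of $L(t)^\varphi$, because $\varphi(r)$ is the only element whose monomial contains $s_r$. Hence two such data whose openings with the same supply are equivalent are themselves related by swaps.
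\end{itemize}
A labelled term $\LET{\vec x,\varphi}{a}{t}$ amounts to a labelling of $L(t)^\varphi$ and a labelling of $L(a)$ with empty monomials on the hinge, the two indices agreeing on the hinge. The second labelling defines the {\bf leading event} of the term.
\begin{itemize}
\item[(O2)] Suppose that the body of a binding $\varphi$ begins with an application $b$. Then $b$ is independent of $\varphi$ if and only if no name of the supply occurs in the leading event of the opening. Indeed, the three conditions of Definition~\ref{DEFIND} exclude an occurrence as a variable, in a monomial, and in the index, respectively.
\end{itemize}
\end{PAR}

\begin{PAR}\label{RUN}
Let $t_0$ be a labelled term. Suppose that $t_{j-1}$ has been defined and is not a tuple, and let $e_j$ be its leading event. If the output of $e_j$ is new for $t_0$, let $t_j$ be the opening of the first binding of $t_{j-1}$ with this output.

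This opening is legitimate. By induction, each step removes the head of its event from the free variables and introduces only names that have not occurred before. So $e_1,\dots,e_j$ have distinct heads, and hence disjoint outputs. The output of $e_j$ is therefore new for $t_{j-1}$.

We say that $t_0$ {\bf runs} if the process reaches a labelled tuple. We then write $E(t_0)$ for the set of the events $e_j$, and $w(t_0)$ for the class of the final tuple.
\end{PAR}

\begin{LEMMA}\label{MOVE}
\begin{enumerate}
\item If a labelled term runs, every equivalent one runs, with the same $E$ and $w$.
\item Suppose that $t_0,\dots,t_{j-1}$ and $e_j$ are defined, and that no name from the outputs of $e_1,\dots,e_{j-1}$ occurs in $e_j$. Then $t_0$ is equivalent to a labelled term with leading event $e_j$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
The underlying term of $t_i$ is a subterm of $t_0$ with renamed variables, so a swap in $t_i$ comes from a swap in $t_0$. A swap inside a value changes no event and does not change $w$.

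Consider then a swap of the first two applications $a$, $b$ of some $t_i$. As in \ref{SWAP}, $L(t_i)=W\sqcup L(a)\sqcup L(b)$, glued along the two hinges. By independence, opening the binding of one application does not alter the event defined by the other. The two openings together add the two outputs to the labelling of $W$, and the result does not depend on their order. So the swap exchanges $e_{i+1}$ and $e_{i+2}$, and leaves $t_{i+2}$ unchanged if it is defined. This proves 1.

In 2, suppose $j>1$. By (O2) the first two applications of $t_{j-2}$ can be swapped. This moves $e_j$ to position $j-1$, and we conclude by induction.
\end{proof}

\begin{LEMMA}\label{DETERMINE}
Two labelled terms $t$, $t'$ of the same type which run, and satisfy $E(t)=E(t')$ and $w(t)=w(t')$, are equivalent.
\end{LEMMA}
\begin{proof}
We use induction on the number of events. If there is none, the assertion is clear. Otherwise let $e$ be the leading event of $t$. Its names occur in $t$, so none of them lies in the output of an event of $E(t)=E(t')$. By Lemma~\ref{MOVE} we may assume that $e$ is also the leading event of $t'$. The openings $t_1$ and $t_1'$ run and have the same $E$ and $w$, so they are equivalent. By (O1), so are $t$ and $t'$.
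\end{proof}

Let $\xi$ be a labelled value whose type is a function formula $N$. If $n$ exceeds the levels of all names in $\xi$, let $\xi[n]$ be the opening of its body with the supply $\sigma_{N,n}$. The next lemma is the place where normality is used.

\begin{LEMMA}\label{FRESH}
The labelled term $\xi[n]$ runs, and all its events have level $n$.
\end{LEMMA}
\begin{proof}
Suppose that $e_1,\dots,e_{j-1}$ have level $n$. Their outputs consist of non-primitive names of level $n$, so they are new for $\xi[n]$, and $t_{j-1}$ is defined. If it is not a tuple, then $e_j$ has level at most $n$. Suppose that the level is smaller. By Lemma~\ref{MOVE}, swaps in the body of $\xi$ make $e_j$ the leading event of $\xi[n]$. No name of $\sigma_{N,n}$ occurs in $e_j$. By (O2), the first application of the body is then independent of the binding. This contradicts normality.
\end{proof}

\section{Construction of the test interpretation}\label{CONSTRUCTION}

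\begin{PAR}
Let $F$ be the field of rational functions over $k_0$ in an indeterminate $\tau_e$ for each event $e$ and an indeterminate $s$ for each $s\in\bigcup_c\Omega_c$. Put
\[ k=k_0\bigl((\tau_e)_e,(s^2)_s\bigr)\subseteq F,\qquad K_c=k(\Omega_c). \]
The square-free products of the $s$ form a $k$-basis of $F$. A down-set $Y$ contains each sort at most once, so $O(Y)$ is the subfield $k(\bigcup_{c\in Y}\Omega_c)$ of $F$. With the index sets $\Omega_c$ for $c\notin C_0$, we obtain a field formalism.

We read a monomial as the product of its members. Then the labellings of $U$ with a given index form a $k$-basis of $O(U)$. For a multimorphism $\alpha$ over $U$ and a labelling $\ell$, we write $\alpha(\ell;m_1,\dots,m_n)$ for the value of $\alpha$ on $\ell\otimes m_1\otimes\dots\otimes m_n$. Here $m_l$ lies in the member of the $l$-th source selected by the index of $\ell$.

Let $\sigma$ be a supply for bindings with source $R$ and hinge $Y$, and let $i\in I(Y)$. We write $\ell_{\sigma,i}$ for the labelling of $R$ with index $i$ on $Y$, index $s_r$ at $r\in R^1\setminus Y$, and monomial $\{s_r\}$ at every $r$. If $\ell$ is a labelling of $L^\varphi$ with index $i$ on $Y$, the labelling of the opening is the image of $\ell\otimes\ell_{\sigma,i}$ under $O(L^\varphi\sqcup_YR)\to O(L)$.
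\end{PAR}

\begin{PAR}\label{WSPACES}
Let $N$ be a prime formula over $Y$, and let $i\in I(Y)$. Let $W(N)_i$ be the $O(Y)$-vector space with the following basis: the classes of labelled values of type $N$ which have index $i$ and empty monomials on $Y$. Let multiplication by a square-free product insert the corresponding monomials on $Y$. Then the classes of {\em all} labelled values with index $i$ on $Y$ form a $k$-basis of $W(N)_i$.

Let $U$ be a 1-morphism whose sources are the bases $Y_l$ of prime formulas $N_l$. As a set, $U\circ(L(v_l))_l$ is the disjoint union of $U$ and the sets $L(v_l)\setminus Y_l$. Therefore $U(W(N_1),\dots,W(N_n))$ has a $k$-basis consisting of the classes of pairs
\begin{equation}\label{BASIS}
\bigl(\text{normal values }v_1,\dots,v_n;\ \text{a labelling of }U\circ(L(v_l))_l\bigr),
\end{equation}
where the free variables of each $v_l$ are names. Here we take all members of the family together. The pairs with empty monomials on the target $Y'$ of $U$ form a basis over $O(Y')$.

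For a formula $A$ with factors $N_l$, put $W(A)=Q_A(W(N_1),\dots,W(N_n))$, and let $\overline W(A)$ be the direct sum of the members of this family. Classes of labelled tuples of type $A$ are distinct basis vectors of $\overline W(A)$. For a labelled term $t$ of type $A$ which runs, we put
\[ [t]=\Bigl(\prod_{e\in E(t)}\tau_e\Bigr)\,w(t)\ \in\ \overline W(A). \]
\end{PAR}

For a function formula $N$ with result $B$, let $G(N)$ be the $k$-vector space of sequences in $\overline W(B)$, modulo those that are eventually zero. By Lemmas~\ref{MOVE} and~\ref{FRESH}, each class $\xi$ of labelled values of type $N$ defines an element
\[ g(\xi)=\bigl(\,[\xi[n]]\,\bigr)_{n\gg0}\in G(N). \]

\begin{LEMMA}\label{GERMS}
The elements $g(\xi)$ are linearly independent over $k$.
\end{LEMMA}
\begin{proof}
Let $\sum_p\mu_p\,g(\xi_p)=0$ be a finite relation with distinct $\xi_p$. Choose $n$ so large that the relation holds in the $n$-th component. We also take $n$ larger than the levels of all names in the $\xi_p$ and of all events $e$ such that $\tau_e$ appears in some $\mu_p$.

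By Lemma~\ref{DETERMINE} and (O1), the pairs $(E(\xi_p[n]),w(\xi_p[n]))$ are distinct. By Lemma~\ref{FRESH}, their events have level $n$, so the corresponding $\tau_e$ are algebraically independent over the field generated by the $\mu_p$. The coefficient of each basis vector $w$ in the relation is thus a vanishing combination of distinct monomials in these $\tau_e$. Hence all $\mu_p$ are zero.
\end{proof}

\begin{DEF}\label{UPDOWN}
The interpretation $M$ is given by $M(N)=W(N)$ for letters $N$. For every prime formula $N$ over $Y$ we define
\begin{itemize}
\item a morphism $\down:M(N)\to W(N)$ in $D(Y)$, and
\item for each name $h\in\Omega_N$, a family $\up h\in\prod_{i\in I(Y)}M(N)_i$.
\end{itemize}
For any formula $A$ we then put $\down=Q_A(\down,\dots,\down):M(A)\to W(A)$. In the formulas below, $\up h$ stands for its member at the relevant index.

If $N$ is a letter, $\down$ is the identity, and $(\up h)_i$ is the value $h$ with index $i$ and empty monomials. Now let $N$ be a function formula with arguments $N_l$ and result $B$ over $Y'$. Assume that $\up$ and $\down$ are defined for the $N_l$ and for the factors of $B$.

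{\em Definition of $\up h$.} Let $Z$ be $Z_N$ with its first source forgotten. By (\ref{EPS}), a family in $\prod_iM(N)_i$ is the same as a morphism $Z((M(N_l))_l)\to M(B)$. We take the composite of $Z(\down,\dots,\down)$ with the following $O(Y')$-linear map. Consider a basis vector (\ref{BASIS}) with empty monomials and index $i$ on $Y'$. If a free variable is repeated in $h(\vec v)$, send it to $0$. Otherwise it defines an event $e$ with head $h$. Let $\sigma$ be the output of $e$, with variables $\vec y$, and send the basis vector to
\begin{equation}\label{UP}
\tau_e\cdot\iota(\ell_{\sigma,i};\up\vec y)\ \in\ M(B)_i .
\end{equation}

{\em Definition of $\down$.} Fix $i\in I(Y)$, and let $\vec y_n$ be the variables of $\sigma_n=\sigma_{N,n}$. There is a $k$-linear map
\[ S:M(N)_i\to G(N),\qquad S(m)=\bigl(\down\,\varepsilon(\ell_{\sigma_n,i};m,\up\vec y_n)\bigr)_n . \]
By Lemma~\ref{GERMS} we can choose a $k$-linear map $\pi:G(N)\to W(N)_i$ with $\pi(g(\xi))=\xi$ for all $\xi$ of index $i$ on $Y$. Put $d=\pi S$. The set
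\[ M'=\{m\in M(N)_i: d(om)=o\,d(m)\text{ for all }o\in O(Y)\} \]
is an $O(Y)$-subspace on which $d$ is $O(Y)$-linear. {\em Since $O(Y)$ is a field}, $d|_{M'}$ extends to an $O(Y)$-linear map $M(N)_i\to W(N)_i$. We choose such an extension as $\down$.
\end{DEF}

For an expression $t$ with labelling $\ell$ and free variables $\vec h$, put $|t|=\den t(\ell;\up\vec h)$, computed in $M$. By \ref{SWAP} this depends only on the class of the labelled expression.

\begin{PROP}\label{READ}
\begin{enumerate}
\item For every labelled value $\xi$ we have $\down|\xi|=\xi$.
\item For every labelled term $t$ which runs we have $\down|t|=[t]$.
\end{enumerate}
\end{PROP}
\begin{proof}
We use induction on the length of the underlying expression, for all choices of free variables and labellings at once.

If $\xi$ is a variable whose type is a letter, 1.\ holds by definition. If $t$ is a tuple, 2.\ follows from 1.\ for its entries.

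Let $t=(\LET{\vec x,\varphi}{h(\vec v)}{t'})$, with leading event $e$. Let $\sigma$ be the output of $e$, with variables $\vec y$. Let $\ell$ be the labelling of $L(t')^\varphi$ and $i$ its index on the hinge. By 1.\ for the values $\vec v$, the element $|e|$ is given by (\ref{UP}). Writing $\vec h'$ for the remaining free variables, we get
\[ |t|=\den{t'}^\varphi(\ell;\up\vec h',|e|)=\tau_e\cdot\bigl(\den{t'}^\varphi\circ\iota\bigr)(\ell\otimes\ell_{\sigma,i};\up\vec h',\up\vec y)=\tau_e\,|t_1|, \]
where $t_1$ is the opening of \ref{RUN}. The term $t_1$ is shorter, it runs, and $[t]=\tau_e[t_1]$. This proves 2.\ for $t$.

Finally let $\xi$ be a $\lambda$-value over $Y$, with index $i$ on $Y$. By the definition of its canonical map we have, for large $n$,
\[ \varepsilon(\ell_{\sigma_n,i};|\xi|,\up\vec y_n)=|\xi[n]|. \]
The term $\xi[n]$ is shorter than $\xi$ and runs. So 2.\ gives $S(|\xi|)=g(\xi)$, and therefore $d(|\xi|)=\xi$. Let $\xi_0$ be $\xi$ with its monomials on $Y$ erased. Applying what we have just shown to all choices of monomials on $Y$ gives $d(o|\xi_0|)=o\,\xi_0$ for $o$ in a $k$-basis of $O(Y)$, and hence for all $o$. Thus $|\xi|\in O(Y)|\xi_0|\subseteq M'$, and $\down|\xi|=d(|\xi|)=\xi$.
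\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN1}]
Let $\alpha_1,\dots,\alpha_m$ be parallel canonical maps over $U$ which are pairwise formally distinct. By (\ref{IOTA}) we may assume that their sources are prime. By Proposition~\ref{NF}, $\alpha_p=\den{t_p}\cdot\chi_p$ with $t_p$ normal.

Choose distinct primitive names $\vec h$ for the sources, and use them as the free variables of every $t_p$. Choose distinct primitive names $s_u\in\Omega_{|u|}$ for $u\in U$. Let $\ell$ be the labelling of $U$ with monomial $\{s_u\}$ at $u$ and index $s_u$ at $u\in U^1$. Label $t_p$ by the image of $\ell$ under $\chi_p$. Only primitive names occur in $t_p$, so it runs. Proposition~\ref{READ} gives
\[ \down\,\alpha_p(\ell;\up\vec h)=\Bigl(\prod_{e\in E(t_p)}\tau_e\Bigr)\,w(t_p). \]

Suppose that $E(t_p)=E(t_q)$ and $w(t_p)=w(t_q)$. By Lemma~\ref{DETERMINE} the two labelled terms are equivalent. So there is an invertible 2-morphism $\theta:L(t_p)\to L(t_q)$ which respects the labellings and satisfies $\den{t_p}=\den{t_q}\cdot\theta$ formally. Now $\chi_p(u)$ is the only element whose monomial contains $s_u$, and likewise for $\chi_q$. Hence $\theta\chi_p=\chi_q$. Then $\alpha_p$ and $\alpha_q$ are formally equal, and so $p=q$.

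The displayed elements are therefore distinct products of a monomial in the $\tau_e$ and a $k$-basis vector. Such products are linearly independent over $k_0$, and hence so are the values of the $\alpha_p$ in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN2}]
By Examples~\ref{EXSIX} and~\ref{EXSCH}, 1.\ implies 2.\ and 3. The implications $2\Rightarrow4\Rightarrow5$ are specializations, and $5\Rightarrow1$ is Theorem~\ref{MAIN1}.

It remains to show $3\Rightarrow5$. Given a field formalism, take the diagram $X_c=\operatorname{Spec}O(\bar c)$ over $\operatorname{Spec}k$. Then $X(U)$ is the derived product over $k$ of the schemes $\operatorname{Spec}K_{|u|}$, which is $\operatorname{Spec}O(U)$. The derived functors $U(\dots)$ and $U^\sharp(\dots;-)$ involve only tensor products and Homs over the fields $O(Y)$. They therefore preserve complexes concentrated in degree zero, and on these they agree with the underived functors. So the field formalism is a full subformalism of $Y\mapsto D_{\qc}(X(Y))$, closed under all operations, and canonical maps have the same values in both.
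\end{proof}

\section{Diagrams containing arbitrary morphisms}\label{MORPHISMS}

Many compatibilities involve further morphisms that are not canonical, such as a pairing or a trace $f_!A\to1$. The linear independence in Theorem~\ref{MAIN1} allows us to include these, as long as no relations are imposed on them.

\begin{KOR}
Adjoin to Definition~\ref{DEFCAN} symbols $u_1,\dots,u_m$ for morphisms $u_p:A_p\to B_p$ between formulas over $Y_p$. Each symbol may be used any number of times. Let $M$ be constructed with $k_0=\mathbb Q$. If two parallel expressions $\alpha,\beta$ agree in $M$ for all values of the $u_p$, then they agree in every interpretation for all values of the $u_p$. Consequently Theorem~\ref{MAIN2} holds for such expressions as well.
\end{KOR}
\begin{proof}
Regard $Y_p$ as a 1-morphism $(\emptyset,Y_p)\to Y_p$, and put $H_p=Y_p^\sharp(A_p;B_p)$. This is a formula over $\emptyset$. Let $\varepsilon\in\Hom_{Y_p}(H_p,A_p;B_p)$ be its tautological multimorphism. By (\ref{EPS}), each morphism $u_p$ is $\varepsilon\circ\tilde u_p$ for a unique multimorphism $\tilde u_p$ to $H_p$ without sources. In $M$, the $\tilde u_p$ are just the vectors of $M(H_p)$.

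Replace each occurrence of $u_p$ in $\alpha$ by $\varepsilon$. All operations of Definition~\ref{DEFCAN} admit additional sources over $\emptyset$, and commute with composition in these sources. We thus obtain a canonical map $\tilde\alpha$ with one additional source $H_p$ for each occurrence of $u_p$. In every interpretation, $\alpha$ is recovered by inserting the $\tilde u_p$. Define $\tilde\beta$ in the same way.

In $M$, the value of $\alpha$ is a multihomogeneous polynomial function of the $\tilde u_p$. Its full polarization is $\sum_\pi\tilde\alpha^\pi$, where $\pi$ runs through the permutations of the additional sources belonging to the same symbols. By Theorem~\ref{MAIN1} this sum is not zero. So if $\alpha$ and $\beta$ agree in $M$, they have the same multidegree, and
\[ \sum_\pi\tilde\alpha^\pi=\sum_\pi\tilde\beta^\pi\qquad\text{in }M. \]
By linear independence over $\mathbb Q$, the map $\tilde\alpha$ is formally equal to some $\tilde\beta^\pi$. Inserting the $\tilde u_p$ gives $\alpha=\beta$ in every interpretation. The proof of Theorem~\ref{MAIN2} now applies without change.
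\end{proof}

\end{document}
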